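\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Grass}{Grass}
\newcommand\IC{\mathrm{IC}}
\newcommand\Gr{\mathcal Gr}
\newcommand\Fl{\mathcal Fl}
\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\Asm{\mathcal A^{\mathrm{sm}}_{\mu,\tau}}
\newcommand\g{\mathfrak g}
\newcommand\f{\mathfrak f}
\newcommand\ba{\mathbf a}
\newcommand\be{\mathbf e}
\newcommand\bP{\mathbf P}
\newcommand\ld{\lambda}
\newcommand\vp{\varpi}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
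\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title{Small Cocharacters and the Cohomology of Generic Kottwitz-Viehmann Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the cohomology of the Kottwitz-Viehmann varieties of generic elements in a length $0$ coset of the pro-unipotent Iwahori subgroup.
The result holds for every split simple adjoint group and every dominant cocharacter $\mu$, in equal and mixed characteristic, outside finitely many residue characteristics.
With coefficients in the Satake sheaf, the Betti numbers are given by the weight spaces $V_\mu(\nu)$ of the dual group with $\nu\le 0$.
This extends the rational Catalan formula of Gorsky-Mazin-Oblomkov to all types and all $\mu$, and gives a closed formula for the orbital integrals of all spherical functions at these elements.
The combinatorial input is a fixed point theorem for galleries.
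It also proves, for every unramified group, the bijectivity of Shimada's map $\flat$ on the small cocharacters that index parahoric $\J$-strata of affine Deligne-Lusztig varieties.
Finally, we show that general $\J$-strata satisfy Mn\"ev universality.
\end{abstract}

\section{Introduction}
\label{introduction}

By Rapoport-Zink uniformization \cite{RZ96}, questions about the basic locus of a Shimura variety lead to questions about affine Deligne-Lusztig varieties.
The geometry of these varieties is governed by the Langlands dual group, in ways that are only partly understood.
The best known instance is the Chen-Zhu conjecture, now a theorem \cite{Nie22}, \cite{ZZ20}, which counts irreducible components by a single weight multiplicity.
This paper concerns the geometric meaning of the weights below that one.

Let $F$ be a non-archimedean local field with uniformizer $\vp$ and residue field $\F_q$.
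Write $L$ for its completed maximal unramified extension, $\cO\subset L$ for the valuation ring and $\sigma$ for the Frobenius.
Let $G$ be an unramified adjoint group with a Borel pair $T\subset B$, Weyl group $W_0$ and half sum of positive roots $\rho$.
Put $K=G(\cO)$, and let $I\subset K$ be the Iwahori subgroup opposite to $B$.
For a dominant cocharacter $\mu$, let $\tau$ be the element of length $0$ in the Iwahori-Weyl group with the same image in $\pi_1(G)$ as $\vp^\mu$.
The basic affine Deligne-Lusztig variety is
$$X_\mu(\tau)=\{gK\in \Gr=G(L)/K\mid g^{-1}\dot\tau\sigma(g)\in K\vp^\mu K\},$$
where $\dot\tau$ is a lift of $\tau$.
The $\sigma$-centralizer $\J$ of $\dot\tau$ acts on it.

Chen and Viehmann \cite{CV18} stratified $X_\mu(\tau)$ by the relative positions of a point to all elements of $\J$.
In the cases of Coxeter type, these {\it $\J$-strata} are the Bruhat-Tits strata \cite{Gortz19}, \cite{BTJ26}.
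For minuscule $\mu$ and an irreducible root system, Shimada \cite[Theorem 1.1]{Shimada26} showed that the $\J$-orbits of strata with parahoric stabilizer are parametrized by $\Omega^\sigma\backslash\Asm$.
Here $\Omega$ is the group of length $0$ elements, and $\Asm$ is the set of {\it small cocharacters} of Nie \cite{Nie22} (see \S\ref{small}).
Shimada attached to each $\ld\in\Asm$ a weight $\ld^\flat\in W_0\mu$, and showed that the corresponding stratum has dimension $\langle\rho,\mu+\ld^\flat\rangle$.
He expected the following statement, which is our first result.
We write $\nu^\diamond$ for the $\sigma$-average of $\nu$, and $\nu\le0$ if $-\nu$ is a non-negative real combination of positive coroots.

\begin{theo}[cf.\ Corollary \ref{flat}]
\label{thm flat}
For every unramified adjoint $G$ and every minuscule $\mu$, the map
$$\flat\colon \Omega^\sigma\backslash\Asm\longrightarrow\{\nu\in W_0\mu\mid \nu^\diamond\le 0\}$$
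is bijective.
\end{theo}

The case of a general unramified group follows by \cite[\S4.6]{Shimada26}.
For superbasic $\tau$ in $\GL_n$, the theorem was conjectured by de Jong-Oort \cite{dJO00} and proved by Hamacher-Viehmann \cite{HV18}.
Shimada proved it in the split types $A$ and $C$, and checked case by case that the two sides have the same cardinality for the other absolutely simple groups \cite[\S5]{Shimada26}.
Those proofs of bijectivity rest on the theorem of Thomas-Williams on the sweep map \cite{TW18}.
Our proof is uniform, does not use that theorem, and gives the inverse of $\flat$ explicitly.

For $\GL_n$, Shimada observed that small cocharacters also index the cells found by Gorsky-Mazin-Oblomkov \cite{GMO} in the compactified Jacobians of generic plane curve singularities.
Our main results explain this coincidence and extend it to all types and all $\mu$.
Assume now that $G$ is split and simple.
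We also allow $F=L=\mathbb C(\!(\vp)\!)$.
For $\gamma\in G(F)$, consider the closed {\it Kottwitz-Viehmann variety} \cite{KV12}
$$Y_\mu(\gamma)=\{gK\in\Gr^0\mid g^{-1}\gamma g\in\overline{K\vp^\mu K}\},$$
where $\Gr^0$ is the neutral component of $\Gr$.
In mixed characteristic, varieties and affine spaces are always understood to be perfect.

Choose $\dot\tau$ so that it permutes the root vectors of the simple affine roots (Lemma \ref{lift}).
An element $u$ of the pro-unipotent radical $I_1$ of $I$ has a coordinate $u_a$ in the residue field for each simple affine root $a$.
We call $\gamma=u\dot\tau\in G(F)$ {\it generic} if the sum of the $u_a$ over each $\tau$-orbit is non-zero.
This is an open dense condition on $I_1\dot\tau$.
In the next three statements, $\gamma$ is generic and we exclude a finite set of residue characteristics, which depends only on the root system (see (H) in \S\ref{generic}).

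\begin{theo}[cf.\ Theorem \ref{minuscule paving}]
\label{thm paving}
Let $\mu$ be minuscule and let $\ld$ lie in the coroot lattice.
Then $Y_\mu(\gamma)\cap I\vp^\ld K/K$ is an affine space of dimension $\langle\rho,\mu+\ld^\flat\rangle$ if $\ld\in\Asm$, and is empty otherwise.
Thus $Y_\mu(\gamma)$ has one cell of dimension $\langle\rho,\mu+\nu\rangle$ for each $\nu\in W_0\mu$ with $\nu\le0$.
\end{theo}

In particular, the $2i$-th Betti number of $Y_\mu(\gamma)$ is the number of $\J$-orbits of $i$-dimensional parahoric $\J$-strata in $X_\mu(\tau)$.

For general $\mu$, let $V_\mu$ be the irreducible representation of the dual group of highest weight $\mu$.
Let $\IC_{\mu,\gamma}$ be the pullback of the perverse sheaf $\IC_\mu$ along $gK\mapsto Kg^{-1}\gamma gK$.
Cohomology is always geometric.
The following is the main theorem.

\begin{theo}[cf.\ Theorem \ref{cohomology}]
\label{thm cohomology}
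For every dominant $\mu$, the variety $Y_\mu(\gamma)$ is projective, and
$$\sum_j\dim H^j(Y_\mu(\gamma),\IC_{\mu,\gamma})\,t^j=\sum_{\nu\le0}\dim V_\mu(\nu)\,t^{\langle2\rho,\nu\rangle}.$$
\end{theo}

\begin{theo}[cf.\ Corollary \ref{orbital}]
\label{thm orbital}
Let $F$ be a local field, and give $G(\cO_F)$ volume $1$.
For every function $f$ in the spherical Hecke algebra, with Satake transform $\sum_\nu\hat f(\nu)e^\nu$, we have
$$\int_{G(F)}f(g^{-1}\gamma g)\,dg=\sharp\Omega\cdot\sum_{\nu}q^{\langle\rho,\nu\rangle}\hat f(\nu).$$
The sum is over the cocharacters $\nu\le0$ with the same image in $\pi_1(G)$ as $\tau$.
\end{theo}

For $G=\PGL_n$ over $\mathbb C(\!(\vp)\!)$ and $\mu=\omega_m^\vee$, the variety $Y_\mu(\gamma)$ parametrizes lattices of fixed volume stable under $x=\gamma$ and $y=\vp\gamma^{-1}$, for a suitable lift of $\gamma$ to $\GL_n$.
It is the local compactified Jacobian of a plane branch, and the weights $\nu\le0$ are the $(m,n-m)$-Dyck paths.
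In this case, the paving in Theorem \ref{thm paving} goes back to Lusztig-Smelt \cite{LS91} for $\gcd(m,n)=1$, and the theorem is due to Gorsky-Mazin-Oblomkov \cite{GMO} in general.
Dyck paths also occur in Kret's work on basic strata \cite{Kret}, and Kivinen-Tsai \cite{KT} compute much more general orbital integrals for $\GL_n$.
For arbitrary groups, the dimension of Kottwitz-Viehmann varieties is known by Bouthier and Chi \cite{Bouthier15}, \cite{Chi22}, and Chi formulated an analogue of the Chen-Zhu conjecture for their components.
For generic $\gamma$, Theorem \ref{thm cohomology} is a version of this prediction in every degree.

Our last result concerns the $\J$-strata that are not parahoric.
In most cases where they have been computed, $\J$-strata are products of Deligne-Lusztig varieties and affine spaces, and Shimada \cite[\S1]{Shimada26} left open how generally this holds.
It fails in large rank.

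\begin{theo}[cf.\ Theorem \ref{universality}]
\label{thm universality}
Let $W$ be an affine scheme of finite type over $\Z$.
There is an integer $c$ with the following property.
Let $\mu=\omega_m^\vee$ with $0<m<n$, and let $G$ be of type $A_{n-1}$ with $\gcd(m,n)\ge c$, or of type ${}^2A_{n-1}$ with $\min\{m,n-m\}\ge2c$.
If $W_{\overline\F_q}\neq\emptyset$, then some $\J$-stratum of $X_\mu(\tau)$ is (the perfection of) a scheme that admits a smooth surjection onto $(W_{\overline\F_q})_{\mathrm{red}}$ with irreducible fibers.
\end{theo}

Hence $\J$-strata can be disconnected, fail to be equidimensional, and have arbitrary singularities.
This does not decide the remaining weakly fully Hodge-Newton decomposable cases of type $D$.
We also do not address the problem at Iwahori level raised in \cite[\S1]{Shimada26}.

The proof of Theorem \ref{thm cohomology} has two parts.
First, we label a folded gallery by recording how each step is placed relative to the base alcove.
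A label defines a self-map of the affine Weyl group which preserves the Bruhat order and comes from a non-expanding map of the apartment.
Its fixed points are the closed galleries with that label, and only the least fixed point is small.
The use of a monotone iteration is inspired by \cite{TW18}, and the passage from galleries to weights follows Gaussent-Littelmann \cite{GL05}.
Second, we show that each small closed gallery contributes an affine space and the other galleries contribute nothing.
As in Goresky-Kottwitz-MacPherson \cite{GKM06}, we lift points along a Moy-Prasad filtration.
Here, however, the linearized equation is not surjective, and the obstruction at each step must be cancelled by changing the solution at the previous step.

Notation is fixed in \S\ref{preliminaries}.
The fixed point theorem and Theorem \ref{thm flat} are proved in \S\ref{galleries}.
Kottwitz-Viehmann varieties are treated in \S\ref{KV}, and universality in \S\ref{wild}.

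\section{Preliminaries}
\label{preliminaries}

\subsection{Notation}
\label{notation}
We follow the sign conventions of \cite{Shimada26}.
Let $\Phi\supset\Phi_+$ be the roots and the positive roots, and put $E=X_*(T)_{\mathbb R}$.
Fix an inner product $(\ ,\ )$ on $E$ invariant under $W_0$ and $\sigma$.
Let $\cC\subset E$ be the closed dominant chamber, and write $y^+\in\cC$ for the dominant conjugate of $y$.
Then $\nu\le0$ if and only if $(\nu,y)\le0$ for all $y\in\cC$.

The affine root $(\alpha,j)\in\Phi\times\Z$ is the function $y\mapsto j-\langle\alpha,y\rangle$, and its zero set is a {\it wall}.
An affine root is {\it positive} if it is positive on the base alcove
$$\ba=\{y\in E\mid 0<\langle\alpha,y\rangle<1\text{ for }\alpha\in\Phi_+\}.$$
Let $\Delta$ be the set of simple affine roots, and let $\Delta_0\subset\Delta$ consist of those vanishing at $0$.
Let $o\in\ba$ be the point equal to $\rho^\vee/h$ on each irreducible component, where $h$ is the Coxeter number of the component.

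The Iwahori-Weyl group is $W_a\rtimes\Omega$, where $W_a=\Z\Phi^\vee\rtimes W_0$ and $\vp^\ld$ acts by translation by $\ld$.
We fix $\tau\in\Omega$ and set
$$\delta=\tau\sigma,\qquad \omega=\delta(0).$$
Then $\delta$ is an isometry of $E$ of finite order which fixes $o$ and permutes $\Delta$.
The cocharacter $\omega$ is dominant and minuscule (possibly $0$).

A subset $P\subset\Delta$ is {\it spherical} if the group $W_P$ generated by the reflections $s_a$, $a\in P$, is finite.
This holds if all $a\in P$ are negative at some common point, since the simple affine roots of a component have a positive linear combination equal to $1$.
For spherical $P$, let $\f_P$ be the facet of $\overline\ba$ on which exactly the simple affine roots in $P$ vanish.
For $z\in E$, let $z^P$ be the unique point of $W_Pz$ at which all $a\in P$ are non-negative.
For $v\in W_a$, let $v^P$ be the shortest element of $vW_P$.

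\begin{lemm}
\label{fold}
Let $P$ be spherical.
\begin{enumerate}[(1)]
\item We have $|y^P-z^P|\le|y-z|$.
If $y$ and $z$ lie on no wall, then equality holds if and only if no wall containing $\f_P$ separates them.
\item We have $(v^P)^{-1}o=(v^{-1}o)^P$.
\item For $e\in W_P$, the map $v\mapsto v^Pe$ preserves the Bruhat order.
\end{enumerate}
\end{lemm}
\begin{proof}
For (1), we may assume that $z=z^P$.
One passes from $y$ to $y^P$ by repeatedly applying $s_a$ for some $a\in P$ that is negative at the current point.
Such a step does not increase the distance to $z$, and decreases it if $a(z)>0$.
For (2), note that $v=v^P$ if and only if $a(v^{-1}o)>0$ for all $a\in P$.
Finally, $v\mapsto v^P$ preserves the order by \cite[Proposition 2.5.1]{BB05}, and $\ell(v^Pe)=\ell(v^P)+\ell(e)$.
So (3) follows from the subword property.
\end{proof}

\subsection{Small Cocharacters}
\label{small}
Let $\mu$ be minuscule, so that $\mu=\omega$.
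In our notation, the definitions of \cite[\S2.3 \& \S3.1]{Shimada26} read as follows.
The set $\Asm$ consists of the $\ld\in X_*(T)$ such that $\delta\ld-\ld\in W_0\mu$ and no $a\in\Delta$ is negative on the whole orbit $\{\delta^n\ld\}_{n\in\Z}$.
Let $\epsilon_\ld\in W_0$ be the element for which $\epsilon_\ld^{-1}(\ld-o)$ is dominant.
Then
$$\ld^\flat=\epsilon_\ld^{-1}(\delta\ld-\ld).$$
The group $\Omega^\sigma$ acts on $\Asm$, and $\ld^\flat$ is constant on orbits.
The class of $\ld\in\Asm$ in $X_*(T)/\Z\Phi^\vee\cong\Omega$ is fixed by $\sigma$.
Hence every orbit has a unique representative in $\Z\Phi^\vee$.

Let $w_0$ be the longest element of $W_0$.
By Lemma \ref{fold} (2), for $\ld\in\Z\Phi^\vee$ we have
\begin{equation}
\label{minimal}
(\vp^\ld)^{\Delta_0}=\vp^\ld\epsilon_\ld w_0.
\end{equation}

\section{A Fixed Point Theorem for Galleries}
\label{galleries}
In this section, $\Phi$ may be reducible and $\sigma$ is arbitrary.
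We fix a sequence $\bP=(P_1,\ldots,P_r)$ of spherical subsets of $\Delta$ with $r\ge1$.

\subsection{Labels}
\label{labels}
A {\it gallery} of type $\bP$ is a sequence $(v_0,\ldots,v_r)$ in $W_a$ with $v_i\in v_{i-1}W_{P_i}$.
Its {\it label} is the element $\be=(e_i)\in\prod_iW_{P_i}$ defined by
$$v_i=v_{i-1}^{P_i}e_i.$$
We put $\ell(\be)=\sum_i\ell(e_i)$.
A gallery is determined by $v_0$ and $\be$, and both can be prescribed arbitrarily.
It is {\it closed} if $v_r=\delta v_0\delta^{-1}$.
The {\it support} of a closed gallery is the bounded $\delta$-stable set
$$\Gamma=\bigcup_{n\in\Z}\bigcup_{i=1}^r\delta^nv_i\f_{P_i}.$$
A closed gallery is {\it small} if no $a\in\Delta$ is negative on all of $\Gamma$.

We have $v_i\f_{P_i}=v_{i-1}\f_{P_i}$ and $v_r\ba=\delta v_0\ba$.
So any two consecutive facets in the above union, ordered first by $n$ and then by $i$, are faces of a common alcove.
It follows that
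\begin{equation}
\label{sign}
\text{an affine root with no zero on $\Gamma$ has constant sign on $\Gamma$.}
\end{equation}

Fix a label $\be$, and define $\phi_\be\colon W_a\to W_a$ by $\phi_\be(v_0)=\delta^{-1}v_r\delta$.
The closed galleries with label $\be$ correspond to the fixed points of $\phi_\be$.
Let $\psi_\be\colon E\to E$ be the composite of the maps $z\mapsto e_i^{-1}z^{P_i}$ for $i=1,\ldots,r$, followed by $\delta^{-1}$.
By Lemma \ref{fold}, $\phi_\be$ preserves the Bruhat order, $\psi_\be$ does not increase distances, and
\begin{equation}
\label{phipsi}
\psi_\be(v^{-1}o)=\phi_\be(v)^{-1}o.
\end{equation}

\subsection{Uniqueness}
Let $(v_i)$ be a closed gallery with label $\be$ and support $\Gamma$.
Remove from $E$ the walls that meet $\Gamma$, and let $R$ be the connected component of $o$ in what remains.
It is convex and $\delta$-stable.

\begin{lemm}
\label{rigid}
The closed galleries with label $\be$ are precisely the sequences $(w^{-1}v_i)$, where $w\in W_a$ commutes with $\delta$ and $w\ba\subset R$.
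\end{lemm}
\begin{proof}
Let $(v_i')$ be closed with label $\be$.
Put $z_i=v_i^{-1}o$ and $z_i'=v_i'^{-1}o$.
By Lemma \ref{fold}, the sequence $|z_i-z_i'|$ is non-increasing.
Since $z_r=\delta z_0$ and $z_r'=\delta z_0'$, it is constant.
Hence no wall containing $\f_{P_i}$ separates $z_{i-1}$ from $z_{i-1}'$.
The same element of $W_{P_i}$ therefore carries these two points to $z_i$ and $z_i'$, which means that $v_i^{-1}v_{i-1}=v_i'^{-1}v_{i-1}'$.
So $w=v_iv_i'^{-1}$ is independent of $i$.
Comparing $i=0$ with $i=r$, we see that $w$ commutes with $\delta$.

Applying $v_{i-1}$, we find that no wall containing $v_i\f_{P_i}$ separates $o$ from $wo$.
Both points are fixed by $\delta$, so $wo\in R$.

Conversely, let $w$ be as in the statement and put $v_i'=w^{-1}v_i$.
This gallery is closed.
No wall containing $\f_{P_i}$ separates $v_i^{-1}o$ from $v_i'^{-1}o$, so it has label $\be$.
\end{proof}

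The next lemma is similar in spirit to Shi's theorem on minimal alcoves in the regions of the Shi arrangement \cite{Shi87}.

\begin{lemm}
\label{gate}
There is exactly one $w\in W_a$ such that $w\ba\subset R$ and none of the affine roots $wa$, $a\in\Delta$, is negative on all of $\Gamma$.
\end{lemm}
\begin{proof}
On the set of $w$ with $w\ba\subset R$, draw an arrow $w\to ws_a$ whenever $a\in\Delta$ and $wa$ is negative on $\Gamma$.
The wall crossed by such an arrow misses $\Gamma$, so $ws_a\ba\subset R$.
We must show that this directed graph has a unique sink.

A wall between two adjacent alcoves of $R$ misses $\Gamma$.
By \eqref{sign}, these two alcoves are joined by an arrow in one direction.
As $R$ is convex, the graph is connected.
The number of affine roots that are positive on $w\ba$ and negative on $\Gamma$ is finite, and it drops by one along each arrow.
Hence there is no infinite directed path.

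Suppose that $w\to ws_a$ and $w\to ws_b$ with $a\ne b$.
Then $\{a,b\}$ is spherical.
Let $w'$ be the longest element of $W_{\{a,b\}}$.
Along either reduced expression of $w'$, the affine roots crossed on the way from $w$ to $ww'$ are non-negative combinations of $wa$ and $wb$.
They are all negative on $\Gamma$.
So there are directed paths from both $ws_a$ and $ws_b$ to $ww'$.
By Newman's diamond lemma \cite{Newman42}, a connected graph with these properties has exactly one sink.
\end{proof}

\begin{prop}
\label{unique}
There is a closed gallery with label $\be$ if and only if the sequence $1\le\phi_\be(1)\le\phi_\be^2(1)\le\cdots$ is eventually constant.
In that case, exactly one closed gallery with label $\be$ is small, and it starts at the limit of this sequence.
\end{prop}
\begin{proof}
As $\phi_\be$ preserves the order, the sequence is increasing and is bounded above by every fixed point.
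This gives the first assertion, and shows that the limit is the least fixed point.
Let $(v_i)$ be the gallery starting there, and define $\Gamma$ and $R$ as above.

If $w$ has the property in Lemma \ref{gate}, then so does $\delta w\delta^{-1}$.
So this $w$ commutes with $\delta$.
The gallery $(w^{-1}v_i)$ in Lemma \ref{rigid} has support $w^{-1}\Gamma$.
The two lemmas therefore show that exactly one closed gallery with label $\be$ is small.

Suppose that $(v_i)$ is not small.
Then there is a $\delta$-orbit $O\subset\Delta$ whose elements are all negative on $\Gamma$.
It is spherical, and the longest element $w$ of $W_O$ commutes with $\delta$.
The walls between $\ba$ and $w\ba$ miss $\Gamma$, so $wv_0$ is a fixed point by Lemma \ref{rigid}.
The alcove $v_0\ba$ has a face in $\Gamma$, so every $a\in O$ is negative on it.
Thus $v_0$ is the longest element of $W_Ov_0$, and $wv_0<v_0$.
This contradicts the minimality of $v_0$.
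\end{proof}

\subsection{Existence}
Assume now that $P_1=\Delta_0$.
We call $y\in\cC$ {\it deep} if $\langle\alpha,y\rangle$ is sufficiently large, in terms of $\bP$, for all $\alpha\in\Phi_+$.
The sign of a given affine root at $-y$ is the same for all sufficiently deep $y$.
By induction on the number of steps, there is therefore an element $g\in W_a$ such that
\begin{equation}
\label{deep}
\psi_\be(-y)=\delta^{-1}g^{-1}(-y)\quad\text{for all deep }y.
\end{equation}
We define the {\it weight} of $\be$ to be $\nu(\be)=g(\omega)\in X_*(T)$.
For deep $\ld\in\Z\Phi^\vee$, take $y=\ld-o$ and use \eqref{phipsi}.
We see that the gallery with label $\be$ starting at $\vp^\ld$ satisfies $v_r=\vp^\ld g$, and hence
\begin{equation}
\label{weight}
v_r(\omega)=\ld+\nu(\be).
\end{equation}

\begin{theo}
\label{sweep}
Assume that $P_1=\Delta_0$.
Taking the label is a bijection from the set of small closed galleries of type $\bP$ to $\{\be\mid\nu(\be)^\diamond\le0\}$.
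\end{theo}
\begin{proof}
Fix $\be$ and put $\nu=\nu(\be)$.
By Proposition \ref{unique}, it suffices to show that $\phi_\be$ has a fixed point if and only if $\nu^\diamond\le0$.

Define $\overline\psi\colon\cC\to\cC$ by $\overline\psi(y)=(-\psi_\be(-y))^+$.
This map does not increase distances.
Since $P_1=\Delta_0$, the map $\psi_\be$ is constant on $W_0$-orbits, so $\overline\psi((-z)^+)=(-\psi_\be(z))^+$ for all $z\in E$.
We have $g\delta=\vp^\nu w\sigma$ for some $w\in W_0$.
Thus \eqref{deep} gives $\overline\psi(y)=\sigma^{-1}(y+\nu)$ for deep $y$.
Let $N$ be the order of $\sigma$ on $E$, and put $\chi=\overline\psi^N$ and $\eta=N\nu^\diamond$.
Then there is $y_0\in\cC$ with
$$\chi(y)=y+\eta\quad\text{for all }y\in y_0+\cC.$$

Suppose that $\phi_\be$ has a fixed point.
By \eqref{phipsi}, $\chi$ has a fixed point $z$.
For $\xi\in\cC$ and $y=y_0+t\xi$ with $t\ge0$, we get $|y+\eta-z|\le|y-z|$, and hence $(y-z,\eta)\le0$.
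Letting $t\to\infty$ gives $(\xi,\eta)\le0$.
Thus $\eta\le0$.

Conversely, suppose that $\eta\le0$.
For every $z\in\cC$, we have $|\chi(z)-y_0-\eta|\le|z-y_0|$ and $(\chi(z),\eta)\le0$.
Expanding the square gives
$$|\chi(z)-y_0|^2\le|z-y_0|^2-2(y_0,\eta).$$
It follows that $|\chi^n(z)|=O(\sqrt n)$.
The length $\ell(v)$ is the number of walls between $o$ and $v^{-1}o$, so it is $O(1+|v^{-1}o|)$.
By \eqref{phipsi}, we obtain $\ell(\phi_\be^{nN}(1))=O(\sqrt n)$.
If the sequence $\phi_\be^n(1)$ were strictly increasing, this length would be at least $nN$.
So two consecutive terms coincide, and $\phi_\be$ has a fixed point.
\end{proof}

\begin{coro}
\label{flat}
Let $\mu$ be minuscule.
Then $\flat$ is a bijection from $\Asm\cap\Z\Phi^\vee$ to $\{\nu\in W_0\mu\mid\nu^\diamond\le0\}$.
To invert it, write $\nu=w_0e\mu$ with $e\in W_0$, and iterate
$$v\longmapsto\delta^{-1}v^{\Delta_0}e\,\delta$$
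starting from $v=1$.
The iteration stops, and its limit sends $0$ to the preimage of $\nu$.
\end{coro}
\begin{proof}
Take $\bP=(\Delta_0)$ and fix $e\in W_0$.
Let $(v_0,v_1)$ be a gallery with label $e$, and put $\ld=v_0(0)$.
By \eqref{minimal}, $v_1=\vp^\ld\epsilon_\ld w_0e$.
In particular, $\nu(e)=w_0e\mu$ by \eqref{weight}.

For given $\ld\in\Z\Phi^\vee$, a closed gallery of this form must have $v_0=\delta^{-1}v_1\delta$.
It exists if and only if this element sends $0$ to $\ld$, that is, $v_1(\mu)=\delta\ld$.
This says that $\ld^\flat=w_0e\mu$.
The support of the gallery is $\{\delta^n\ld\}_n$, so it is small if and only if $\ld\in\Asm$.
Now apply Theorem \ref{sweep} and Proposition \ref{unique}.
\end{proof}

\section{Kottwitz-Viehmann Varieties}
\label{KV}
In this section, $G$ is split, simple and adjoint, so that $\delta=\tau$.
The field $F$ is a non-archimedean local field or $\mathbb C(\!(\vp)\!)$, and $k$ is its residue field.
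Subvarieties carry the reduced structure and are defined over $k$.
For affine flag varieties in mixed characteristic, see \cite{Zhu17} and \cite{BS17}.

\subsection{Generic Elements}
\label{generic}
Fix Chevalley root vectors $X_\alpha$ in the Lie algebra $\g$ of $G$ over $\Z$.
For $a=(\alpha,j)$, put $X_a=\vp^jX_\alpha$.
In the following well-known lemma, $\vp$ is treated as a variable.

\begin{lemm}
\label{lift}
Each $\tau\in\Omega$ has a unique lift $\dot\tau\in N_G(T)(\Z[\vp^{\pm1}])$ with $\Ad(\dot\tau)X_a=X_{\tau a}$ for all $a\in\Delta$.
The map $\tau\mapsto\dot\tau$ is a homomorphism.
\end{lemm}
\begin{proof}
Any lift permutes the $X_a$ up to sign.
As $G$ is adjoint, there is a unique lift for which the signs are $+$ whenever $\tau a\in\Delta_0$.
Write $\sum_{a\in\Delta}m_aa=1$.
By Kostant \cite[\S6--7]{Kostant59}, some invariant polynomial of degree $h$ on $\g_{\mathbb Q}$ does not vanish at $\sum_{a\in\Delta}X_a$.
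By $T$-invariance, its value at $\sum x_aX_a$ is a non-zero multiple of $\prod x_a^{m_a}$.
Since $m_a=1$ for the root $a\in\Delta\setminus\Delta_0$, the last sign is also $+$.
The second assertion follows from uniqueness.
\end{proof}

We impose the following hypothesis.
\begin{itemize}
\item[(H)] The integer $\sharp\Omega$ is invertible in $k$, the Killing form of $\g_k$ is non-degenerate, and $\sum_{a\in\Delta}X_a$ is regular semisimple in $\g_{k(\vp)}$.
\end{itemize}
It holds in characteristic $0$ by \cite[\S6]{Kostant59}, and hence in all but finitely many characteristics.

Grade $\g_k[\vp^{\pm1}]=\bigoplus_{n\in\Z}\g_n$ by placing $X_a$ in degree $h\,a(o)$ and $\vp^j\operatorname{Lie}T$ in degree $hj$.
The $X_a$ with $a\in\Delta$ form a basis of $\g_1$.
The constant term of the Killing form identifies $\g_n^*$ with $\g_{-n}$.
For $n\ge1$, let $I_n$ be the Moy-Prasad subgroup of depth $n/h$ at $o$ \cite{MP94}.
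Then $I_n/I_{n+1}\cong\g_n$, and the commutator map $I_1\times I_n\to I_{n+1}$ induces the Lie bracket.
The automorphism $\theta=\Ad(\dot\tau)$ respects all of this, and its order is invertible in $k$.

Fix a generic element $\gamma=u\dot\tau$.
Let $\overline u=\sum_au_aX_a\in\g_1$ be the image of $u$, and let $\Lambda\in\g_1^\theta$ be the average of $\overline u$ under $\theta$.
Genericity says that all coordinates of $\Lambda$ are non-zero.
So $\Lambda$ is $T(\overline k)$-conjugate to a multiple of $\sum X_a$, and it is regular semisimple by (H).

\subsection{Affine Pavings}
For $J\subsetneq\Delta$, let $\Fl_J$ be the neutral component of the partial affine flag variety of type $J$.
We view its points as the facets of type $J$ in the building of $G(L)$.
Thus $\Fl_{\Delta_0}=\Gr^0$, and $\gamma$ maps $\Fl_J$ to $\Fl_{\tau J}$.

The $I_1$-orbits on $\Fl_J$ are the Schubert cells $O(\f)$, indexed by the facets $\f\subset E$ of type $J$.
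Put $O_n(\f)=I_{n+1}\backslash O(\f)$.
This is a point for $n=0$ and equals $O(\f)$ for large $n$.
Let $M_n(\f)$ be the quotient of $\g_n$ by the image of the stabilizer of $\f$ in $I_n$.
It has a basis consisting of the $X_a\in\g_n$ with $a(\f)<0$; the other root vectors and the toral part map to $0$.
Since $I_n/I_{n+1}$ is central in $I_1/I_{n+1}$, the map $O_n(\f)\to O_{n-1}(\f)$ is a torsor under $M_n(\f)$.
We write this action additively.
It commutes with the action of $I_1$, and $\gamma\colon O_n(\f)\to O_n(\tau\f)$ satisfies
$$\gamma(y+t)=\gamma y+\theta t.$$

Let $J_0,\ldots,J_l$ be proper subsets of $\Delta$ with $J_l=\tau J_0$, such that of any two consecutive subsets one contains the other.
A {\it chain} is a sequence of facets $y_i$ of type $J_i$ such that of any two consecutive facets one is a face of the other.
Let $Y\subset\prod_i\Fl_{J_i}$ be the closed subset of chains with $y_l=\gamma y_0$.
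It is the disjoint union of the subsets
$$Y(\f_\bullet)=Y\cap\prod_iO(\f_i),$$
where $\f_\bullet$ runs over the chains in $E$ with $\f_l=\tau\f_0$.
For such a chain, let $D$ be the set of positive affine roots that are negative on $\tau^n\f_i$ for all $n$ and $i$.
We call $\f_\bullet$ {\it small} if $D\cap\Delta=\emptyset$.

Fix $\f_\bullet$.
If $\f'$ is a face of $\f$, there are natural surjections $O_n(\f)\to O_n(\f')$ and $M_n(\f)\to M_n(\f')$.
Let $C_n\subset\prod_iO_n(\f_i)$ and $M_n\subset\prod_iM_n(\f_i)$ consist of the tuples that are compatible under these maps.
A compatible tuple can be lifted one entry at a time, so $C_n\to C_{n-1}$ is a torsor under $M_n$.
Define
$$d_n\colon M_n\to M_n(\f_l),\quad (t_i)\mapsto t_l-\theta t_0,\qquad Q_n=\operatorname{coker}d_n.$$
We regard $Q_n$ as a quotient of $\g_n$.

\begin{lemm}
\label{cokernel}
Let $n\ge1$.
\begin{enumerate}[(1)]
\item The dual $Q_n^*\subset\g_{-n}$ is the space of $\theta$-invariant elements in the span of the $X_{-a}\in\g_{-n}$ with $a\in D$.
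\item The map $\g_n^\theta\to Q_{n+1}$, $\xi\mapsto[\overline u,\xi]$, is surjective.
\end{enumerate}
\end{lemm}
\begin{proof}
For a positive affine root $a$ of degree $n$, put $N_a=\{i\mid a(\f_i)<0\}$.
The $X_a$-component of an element of $M_n$ is an arbitrary function on $N_a$ that is constant on each run of consecutive integers.

Let $\zeta\in Q_n^*$.
Evaluating $\zeta\circ d_n$ on the diagonal image of $\g_n$ shows that $\zeta$ is $\theta$-invariant.
If $l\notin N_a$, then $\zeta(X_a)=0$.
If $l\in N_a$ but $N_a\ne\{0,\ldots,l\}$, then the characteristic function of the last run is sent by $d_n$ to $X_a$, so again $\zeta(X_a)=0$.
By $\theta$-invariance, $\zeta(X_a)=0$ unless $a\in D$.
Conversely, for $a\in D$ the $X_a$-components of $t_0$ and $t_l$ agree.
So every $\theta$-invariant form supported on $D$ vanishes on the image of $d_n$.
This proves (1).

For (2), let $\zeta\in Q_{n+1}^*$ vanish on $[\overline u,\g_n^\theta]$.
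Averaging over $\theta$ shows first that $\zeta$ vanishes on $[\Lambda,\g_n^\theta]$, and then that it vanishes on $[\Lambda,\g_n]$.
Hence $[\Lambda,\zeta]=0$.
Choose a point $p\in\f_0$.
If $a=(\alpha,j)\in D$, then $a(o)>0>a(p)$, so $\langle\alpha,p-o\rangle>0$.
By (1), $\zeta$ therefore lies in the nilradical of a parabolic subalgebra of $\g_{k(\vp)}$.
A nilpotent element commuting with the regular semisimple element $\Lambda$ is zero.
\end{proof}

\begin{prop}
\label{cells}
If $\f_\bullet$ is not small, then $Y(\f_\bullet)=\emptyset$.
If it is small, then $Y(\f_\bullet)$ is isomorphic over $k$ to an affine space of dimension
$$\sum_{i=1}^l\max\{0,\ \dim O(\f_i)-\dim O(\f_{i-1})\}.$$
\end{prop}
\begin{proof}
Put $Y_n=\{c\in C_n\mid c_l=\gamma c_0\}$, so that $Y_n=Y(\f_\bullet)$ for large $n$.
For $c\in Y_n$, choose a lift $\tilde c\in C_{n+1}$.
The class of $\tilde c_l-\gamma\tilde c_0\in M_{n+1}(\f_l)$ in $Q_{n+1}$ does not depend on the lift.
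This defines a morphism $\ob_n\colon Y_n\to Q_{n+1}$.
Put $Z_n=\ob_n^{-1}(0)$.
Then $Y_{n+1}$ is a torsor over $Z_n$ under the vector group $\ker d_{n+1}$.

The scheme $Y_0$ is a point, and $\ob_0$ is the class of $-\overline u$.
If $\f_\bullet$ is not small, then $D$ contains a $\tau$-orbit $O\subset\Delta$.
By Lemma \ref{cokernel} (1), the sum of the coordinates indexed by $O$ belongs to $Q_1^*$.
It is non-zero on $\overline u$ because $\gamma$ is generic.
So $Z_0$ and $Y(\f_\bullet)$ are empty.

Assume that $\f_\bullet$ is small.
Then $Q_1=0$, so $Z_0$ is a point.
Let $n\ge1$, and suppose inductively that $Z_{n-1}$ is an affine space.
Torsors under vector groups over affine schemes are trivial, so $Y_n$ is also an affine space.
The diagonal image of $\xi\in\g_n^\theta$ in $M_n$ lies in $\ker d_n$, so $\g_n^\theta$ acts on $Y_n$ by translations.
We claim that
\begin{equation}
\label{shift}
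\ob_n(c+\xi)=\ob_n(c)-[\overline u,\xi].
\end{equation}
It suffices to check this on geometric points.
As the order of $\theta$ is invertible, $H^1(\langle\theta\rangle,\g_{n+1})=0$.
So $\xi$ has a $\theta$-invariant lift $x\in I_n/I_{n+2}$.
Then $x\tilde c$ lifts $c+\xi$, and in $O_{n+1}(\f_l)$ we have
$$\gamma x\tilde c_0=ux\dot\tau\tilde c_0=(uxu^{-1}x^{-1})\,x\gamma\tilde c_0=x\gamma\tilde c_0+[\overline u,\xi].$$
Since $x$ commutes with translations, $x\tilde c_l-x\gamma\tilde c_0=\tilde c_l-\gamma\tilde c_0$.
This proves \eqref{shift}.

By Lemma \ref{cokernel} (2), there is a subspace $A_n\subset\g_n^\theta$ that maps isomorphically onto $Q_{n+1}$.
By \eqref{shift}, $A_n$ embeds into $\ker d_n$, and the action gives an isomorphism $Z_n\times A_n\cong Y_n$.
Thus $Z_n\cong Y_n/A_n$ is a torsor over $Z_{n-1}$ under $(\ker d_n)/A_n$.
Hence $Z_n$ is an affine space.

For large $n$ we have $Z_n=Y(\f_\bullet)$.
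As $Q_1=0$, its dimension is
$$\sum_{n\ge1}(\dim\ker d_n-\dim Q_n)=\sum_{n\ge1}\dim M_n-\dim O(\f_l).$$
Building a compatible tuple from left to right, we see that $\sum_n\dim M_n$ is $\dim O(\f_0)$ plus the sum in the statement.
Finally, $\dim O(\f_0)=\dim O(\f_l)$.
\end{proof}

The union of the $Y(\f_\bullet)$ with $\sum_i\dim O(\f_i)$ at most a given bound is closed.
So when there are only finitely many small chains, $Y$ is a projective variety paved by affine spaces.

\begin{theo}
\label{minuscule paving}
Let $\mu$ be minuscule.
Then $Y_\mu(\gamma)$ is paved by the affine spaces $Y_\mu(\gamma)\cap I\vp^\ld K/K$ for $\ld\in\Asm\cap\Z\Phi^\vee$, of dimension $\langle\rho,\mu+\ld^\flat\rangle$.
The map $\flat$ identifies the set of cells with $\{\nu\in W_0\mu\mid\nu\le0\}$.
\end{theo}
\begin{proof}
A vertex $y\in\Gr^0$ lies in $Y_\mu(\gamma)$ if and only if $y$ and $\gamma y$ are joined by an edge (or are equal, when $\mu=0$).
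Thus $Y_\mu(\gamma)$ is the variety $Y$ for the sequence $(\Delta_0,\Delta_0\cap\tau\Delta_0,\tau\Delta_0)$.
The chains $\f_\bullet$ correspond to the $\ld\in\Z\Phi^\vee$ with $\tau\ld-\ld\in W_0\mu$, and the two notions of smallness agree.

By Proposition \ref{cells}, the dimension of the cell of a small $\ld$ is the number of positive affine roots that vanish at $\ld$ and are negative at $\tau\ld$.
The affine root $(\alpha,\langle\alpha,\ld\rangle)$ is positive if and only if $\alpha\in\epsilon_\ld\Phi_+$.
So the dimension is $n_+$, where $n_\pm=\sharp\{\beta\in\Phi_+\mid\langle\beta,\ld^\flat\rangle=\pm1\}$.
We have $n_++n_-=\langle2\rho,\mu\rangle$ and $n_+-n_-=\langle2\rho,\ld^\flat\rangle$, which gives the formula.
The last assertion is Corollary \ref{flat}.
\end{proof}

\subsection{Cohomology and Orbital Integrals}
Let $\mu$ be any dominant cocharacter with $\vp^\mu\in W_a\tau$, and put $\Gr_{\le\mu}=\overline{K\vp^\mu K/K}$.
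Choose a reduced expression $\vp^\mu=s_{a_2}\cdots s_{a_r}\tau$, and set $\bP=(\Delta_0,\{a_2\},\ldots,\{a_r\})$.
Let $\mathcal P_a\supset I$ be the minimal parahoric subgroup of type $a$.
Consider the Bott-Samelson variety and its multiplication map
$$\Sigma=K\times^I\mathcal P_{a_2}\times^I\cdots\times^I\mathcal P_{a_r}/I,\qquad \pi(g_1,\ldots,g_r)=g_1\cdots g_r\dot\tau K.$$
The variety $\Sigma$ is (perfectly) smooth and projective, and $\pi$ is a $K$-equivariant surjection onto $\Gr_{\le\mu}$.

Let $Y_\bP$ be the variety $Y$ for the sequence $(\emptyset,P_1,\emptyset,\ldots,P_r,\emptyset)$.
A point of $Y_\bP$ is a sequence of alcoves $x_0,\ldots,x_r=\gamma x_0$ such that $x_{i-1}$ and $x_i$ share a face of type $P_i$.
Let $y$ be the common vertex of $x_0$ and $x_1$ of type $\Delta_0$.
The alcove $x_0$ is determined by $x_r$.
So the point amounts to a gallery $x_1,\ldots,x_r$ issuing from $y$ whose last alcove contains $\gamma y$.
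In other words, there is a cartesian square (up to nilpotents)
\begin{equation}
\label{cartesian}
\begin{array}{ccc}
Y_\bP&\longrightarrow&[K\backslash\Sigma]\\
\downarrow&&\downarrow\\
Y_\mu(\gamma)&\longrightarrow&[K\backslash\Gr_{\le\mu}],
\end{array}
\end{equation}
whose lower map is $gK\mapsto Kg^{-1}\gamma gK$.

Let $U$ be the unipotent radical of $B$, and put $S_\nu=U(L)\vp^\nu K/K$.

\begin{lemm}
\label{two pavings}
\begin{enumerate}[(1)]
\item The variety $Y_\bP$ is projective.
It is paved over $k$ by affine spaces, with one cell of dimension $\ell(\be)$ for each label $\be$ with $\nu(\be)\le0$.
\item The variety $\pi^{-1}(S_\nu)$ is paved over $k$ by affine spaces, with one cell of dimension $\ell(\be)$ for each label $\be$ with $\nu(\be)=\nu$.
\end{enumerate}
\end{lemm}
\begin{proof}
The chains $\f_\bullet$ for $Y_\bP$ are the closed galleries of \S\ref{labels}.
An affine root that is negative on a facet is negative on every adjacent alcove, so the two notions of smallness agree.
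Moreover,
$$\dim O(v_i\ba)-\dim O(v_i\f_{P_i})=\ell(v_i)-\ell(v_i^{P_i})=\ell(e_i).$$
Thus (1) follows from Proposition \ref{cells} and Theorem \ref{sweep}.

For (2), take a deep $\ld\in\Z\Phi^\vee$.
The finitely many non-empty sets $S_\nu\cap\Gr_{\le\mu}$ are of finite type.
So we may assume that each is contained in $\vp^{-\ld}(U(L)\cap I)\vp^{\ld+\nu}K/K$.
Both sides of the following formula partition $\Gr_{\le\mu}$ as $\nu$ varies, so
$$S_\nu\cap\Gr_{\le\mu}=(\vp^{-\ld}I\vp^{\ld+\nu}K/K)\cap\Gr_{\le\mu}.$$
Translation by $\vp^\ld$ identifies $\Sigma$ with the variety of galleries $x_1,\ldots,x_r$ issuing from the vertex $\ld$.
Decompose it according to the $I$-orbits of the $x_i$.
There is one piece for each label $\be$.
It is an iterated torsor under vector groups, as for $C_n$ above, and hence an affine space of dimension $\ell(\be)$.
By \eqref{weight}, its endpoints lie in $I\vp^{\ld+\nu(\be)}K/K$.
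This proves (2).
\end{proof}

\begin{theo}
\label{cohomology}
The variety $Y_\mu(\gamma)$ is projective, and for every $j$ we have
$$\dim H^j(Y_\mu(\gamma),\IC_{\mu,\gamma})=\sum_{\nu\le0,\ \langle2\rho,\nu\rangle=j}\dim V_\mu(\nu).$$
\end{theo}
\begin{proof}
By \eqref{cartesian}, $Y_\mu(\gamma)$ is the image of $Y_\bP$ in $\Gr^0$, so it is projective.
For a $K$-equivariant complex $\cF$ on $\Gr_{\le\mu}$, let $\cF_\gamma$ be its pullback to $Y_\mu(\gamma)$, and put
$$A(\cF)=\sum_j\dim H^j(Y_\mu(\gamma),\cF_\gamma)\,t^j,\qquad A'(\cF)=\sum_{\nu\le0}\sum_j\dim H_c^j(S_\nu,\cF)\,t^j.$$
By the geometric Satake equivalence (\cite{MV07}, \cite[\S2]{Zhu17}), $H_c^*(S_\nu,\IC_\mu)$ is concentrated in degree $\langle2\rho,\nu\rangle$ and has dimension $\dim V_\mu(\nu)$.
So we must prove that $A(\IC_\mu)=A'(\IC_\mu)$.

By proper base change and Lemma \ref{two pavings},
$$A(R\pi_*\Ql)=\sum_{\nu(\be)\le0}t^{2\ell(\be)}=A'(R\pi_*\Ql).$$
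By the decomposition theorem, $R\pi_*\Ql$ is a direct sum of shifts of the $\IC_{\mu'}$ with $\Gr_{\le\mu'}\subset\Gr_{\le\mu}$.
Hence
$$\sum_{\mu'}c_{\mu'}(t)\bigl(A(\IC_{\mu'})-A'(\IC_{\mu'})\bigr)=0$$
for some Laurent polynomials $c_{\mu'}(t)$.
We have $c_\mu(t)\ne0$ because $\pi$ is surjective.
The result follows by induction on $\dim\Gr_{\le\mu}$.
\end{proof}

Now let $k=\F_q$.
The Satake transform of a spherical function $f$ is given by $\hat f(\nu)=q^{-\langle\rho,\nu\rangle}\sum_{z\in S_\nu(\F_q)}f(z)$.

\begin{coro}
\label{orbital}
For every $f$ in the spherical Hecke algebra,
$$\int_{G(F)}f(g^{-1}\gamma g)\,dg=\sharp\Omega\sum_{\nu\in\omega+\Z\Phi^\vee,\ \nu\le0}q^{\langle\rho,\nu\rangle}\hat f(\nu).$$
\end{coro}
\begin{proof}
We may assume that $f$ is supported on the component of $\Gr$ containing $\dot\tau K$.
The function $f_\mu(z)=\sharp\pi^{-1}(z)(\F_q)$ is spherical, is supported on $\Gr_{\le\mu}$, and is non-zero at $\vp^\mu$.
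So the $f_\mu$ span the functions in question.
By \eqref{cartesian} and Lemma \ref{two pavings},
$$\sum_{gK\in\Gr^0(\F_q)}f_\mu(g^{-1}\gamma g)=\sharp Y_\bP(\F_q)=\sum_{\nu(\be)\le0}q^{\ell(\be)}=\sum_{\nu\le0}\ \sum_{z\in S_\nu(\F_q)}f_\mu(z).$$
The other components of $\Gr$ are the translates of $\Gr^0$ by the lifts in Lemma \ref{lift}.
Conjugation by such a lift carries $\gamma$ to another generic element of $I_1\dot\tau$.
So each of the $\sharp\Omega$ components contributes the same amount.
\end{proof}

\section{Universality of $\J$-strata}
\label{wild}
We return to $X_\mu(\tau)$, with $\mu$ minuscule and no restriction on the residue characteristic.
For $g,g'\in G(L)$, let $\inv(g,g')$ be the element of the Iwahori-Weyl group with $g^{-1}g'\in I\inv(g,g')I$.
As in \cite[\S4.1]{Shimada26}, the points $gK$ and $g'K$ lie in the same $\J$-stratum if $\inv(j,g)W_0=\inv(j,g')W_0$ for all $j\in\J$.

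Let $G$ be of type $A_{n-1}$ or ${}^2A_{n-1}$, and let $\mu=\omega_m^\vee$ with $0<m<n$.
Write $\Delta=\{a_i\}_{i\in\Z/n}$ with $a_0\notin\Delta_0$.
Then $\delta a_i=a_{i+m}$ in the first case and $\delta a_i=a_{m-i}$ in the second.
Let $s\ge2$ be the order of $\delta$.

\begin{lemm}
\label{grassmannian}
Let $c\ge4$.
Assume that $\gcd(m,n)\ge c$ in type $A_{n-1}$, and that $\min\{m,n-m\}\ge2c$ in type ${}^2A_{n-1}$.
Then some closed union of $\J$-strata of $X_\mu(\tau)$ is isomorphic to (the perfection of) $\Grass(3,c)$.
Two subspaces $V,V'\in\Grass(3,c)$ lie in the same stratum if and only if $\dim V\cap H=\dim V'\cap H$ for all $\F_{q^s}$-rational subspaces $H$.
\end{lemm}
\begin{proof}
Put $J_0=\{a_{-2},a_{-1},\ldots,a_{c-4}\}$ and $J=\bigcup_i\delta^iJ_0$.
By the assumption, $J\ne\Delta$, and the $s$ sets $\delta^iJ_0$ are the connected components of $J$.
Let $\mathcal P_J$ be the parahoric subgroup of type $J$.
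Then $Z=\mathcal P_JK/K$ is closed and $I$-stable, so it is a union of $\J$-strata of $\Gr$.
Since $a_0$ is the third node of $J_0$, we have $Z\cong\Grass(3,c)$.

The link of $\f_J$ in the building is the join of $s$ spherical buildings, and $Z$ is a set of vertices in the first of them.
For $y\in Z$, the vertex $\dot\tau\sigma(y)$ lies in a different factor, so it is adjacent to $y$.
Hence $Z\subset X_\mu(\tau)$.

We now use the gate property, as in \cite{Gortz19}.
For $j\in\J$, consider the alcove closest to $j\ba$ among those having $\f_J$ as a face.
It is unique, so it is stable under $\dot\tau\sigma$.
By Lang's theorem, it equals $j'\ba$ for some $j'\in\mathcal P_J\cap\J$.
The gate property says that $\inv(j,g)=\inv(j,j')\inv(j',g)$ for all $g\in\mathcal P_J$.
So the stratum of a point of $Z$ is determined by its positions relative to the $\dot\tau\sigma$-stable alcoves around $\f_J$.
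Since $\delta$ permutes the factors cyclically and $\delta^s=1$, these alcoves correspond to the full flags in $\F_{q^s}^c$.
\end{proof}

The strata in the lemma are the realization spaces of $q$-matroids in the sense of \cite{JP18}.
We compare them with the realization spaces of ordinary matroids.
For a matroid $M$ of rank $3$ on $\{1,\ldots,c\}$, let $\Grass_M\subset\Grass(3,c)$ be the locally closed subscheme where the Pl\"ucker coordinate $p_B$ is invertible if $B$ is a basis of $M$, and zero otherwise.
The torus $\mathbb T=\mathbb G_m^c/\mathbb G_m$ acts on it.

We use Mn\"ev's theorem in the form given by Lafforgue \cite[Th\'eor\`eme I.14]{Lafforgue03}, combined with the Gelfand-MacPherson correspondence.
For every affine scheme $W$ of finite type over $\Z$, there are integers $c\ge4$ and $N$, a matroid $M$, and an open subscheme $W'\subset W\times\mathbb A^N$ surjecting onto $W$, such that $\Grass_M$ is a $\mathbb T$-torsor over $W'$.

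\begin{theo}
\label{universality}
Let $W$, $c$ and $M$ be as above with $W_{\overline\F_q}\ne\emptyset$, and let $(G,\mu)$ be as in Lemma \ref{grassmannian}.
There is an open subscheme $S\subset(\Grass_{M,\overline\F_q})_{\mathrm{red}}$ that meets every $\mathbb T$-orbit and is (after perfection in mixed characteristic) a $\J$-stratum of $X_\mu(\tau)$.
The map $S\to(W_{\overline\F_q})_{\mathrm{red}}$ is smooth and surjective with irreducible fibers.
\end{theo}
\begin{proof}
In this proof, rational means $\F_{q^s}$-rational.
For a rational subspace $H$ of codimension $3$, the condition $V\cap H\ne0$ is the vanishing of a linear form $p_H=\sum_Bc_B(H)p_B$.

The set of $H$ with $p_H(V)\ne0$ determines the stratum of $V$.
Indeed, let $H'$ be any rational subspace, and let $\mathrm{ann}(H')$ be its annihilator in the dual space.
Choose rational linear forms in $\mathrm{ann}(H')$ whose restrictions are a basis of its image in $V^*$, and extend them by rational forms to a basis of $V^*$.
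This shows that
$$3-\dim V\cap H'=\max_{p_H(V)\ne0}\dim\bigl(\mathrm{ann}(H)\cap\mathrm{ann}(H')\bigr).$$

Let $\mathcal H$ be the finite set of rational $H$ of codimension $3$ such that $c_B(H)\ne0$ for some basis $B$ of $M$.
If $H\notin\mathcal H$, then $p_H$ vanishes on $\Grass_M$.
Let $S$ be the open subset of $\Grass_M$ where $p_H\ne0$ for all $H\in\mathcal H$.
The Pl\"ucker coordinates are among the $p_H$.
Hence $S$ is exactly the set of $V\in\Grass(3,c)$ with $\{H\mid p_H(V)\ne0\}=\mathcal H$.
By Lemma \ref{grassmannian}, it is a single $\J$-stratum if it is non-empty.

For $V\in\Grass_M$ and $H\in\mathcal H$, the function
$$t\longmapsto p_H(tV)=\sum_Bc_B(H)\,p_B(V)\prod_{i\in B}t_i$$
is a non-zero polynomial, because the monomials are distinct.
So $S$ meets $\mathbb TV$.
The map $\Grass_M\to W$ is smooth, surjective and $\mathbb T$-invariant, with irreducible fibers.
The last assertion follows by base change to $(W_{\overline\F_q})_{\mathrm{red}}$ and restriction to $S$.
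\end{proof}

\end{document}
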